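\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Hb}{\overline{H}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}

\title{Cohomology of $\GL_d(\mathbb{F}_q)$ in non-defining characteristic:\\ a formula in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=\GL_d(\mathbb F_q)$ and let $\kk$ be a field of characteristic $p>0$ not dividing $q$. Ext-groups over the $q$-Schur algebra are known to agree with Ext-groups over $\kk G$ in a range of low degrees. We enlarge the range obtained by Deturck, with a bound valid for all pairs of modules. For group cohomology we remove the restriction on the degree: $H^*(G,M)$ is an explicit direct sum of Ext-groups over the $q$-Schur algebra, and the comparison map is the inclusion of one summand. We show that no such formula exists for arbitrary pairs. As an example, we compute the whole cohomology of the Steinberg module when $p\nmid q-1$.
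\end{abstract}

\section{Introduction}

Let $q$ be a prime power, $G_d=\GL_d(\mathbb F_q)$, and $\kk$ a field of characteristic $p>0$ with $p\nmid q$. Write $\ell$ for the order of $q$ in $\kk^\times$; the case $\ell=1$ is allowed. The group algebra $\kk G_d$ has a quotient $C_d$, the cuspidal algebra, which is Morita equivalent to the $q$-Schur algebra $S_q(d,d)$ \cite{CPS,BDK}. We use this to identify $C_d$-modules with the objects of $\cP^d$, the category of quantum polynomial functors of degree $d$. All unipotent simple modules and unipotent Specht modules are of this kind. For $M,N\in\cP^d$ there is a comparison map
\begin{equation}\label{eq:comp}
\Ext^t_{\cP}(M,N)\longrightarrow \Ext^t_{G}(M,N).
\end{equation}

Cline, Parshall and Scott \cite{CPS} proved that \eqref{eq:comp} is bijective for $M=\kk$ and $t\le \ell-1$, and Shalotenko \cite{Sh} treated other modules $M$ in this range. The best range we know of is due to Deturck \cite[Theorem 1.1]{D26}. For $\ell>1$, he shows that \eqref{eq:comp} is bijective for $t\le p(M)+i(N)$ and injective in the next degree. Here $p(M)$ is the largest number of initial terms of a projective resolution of $M$ that can be taken to be sums of divided powers $\Gamma^\nu$ with all $\nu_s<\ell$, and $i(N)$ is defined dually. This gives the cohomology of the Steinberg module up to degree $3(\ell-1)$.

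Our first result separates the contributions of the different cuspidal modules. For $j\ge1$ put $n_j=\ell p^{j-1}$, and let $D_j\in\cP^{n_j}$ be the cuspidal simple module. Let $p_j(M)$ be the least $t$ such that $\Ext^t_\cP(M,X\otimes D_j)\neq0$ for some $X$, and define $i_j(N)$ dually.

\begin{theorem}\label{thm:range}
Let $M,N\in\cP^d$ and $B=\min_{j\geq 1}\,(p_j(M)+i_j(N))$. Then \eqref{eq:comp} is bijective for $t\le B$ and injective for $t=B+1$.
\end{theorem}

When $\ell>1$ we have $p_j(M)\ge p(M)$ and $i_j(N)\ge i(N)$ for all $j$, so this contains Deturck's theorem. The gain is unbounded. For the pair $(\kk,D_j)$ the range goes from $\ell-1$ to $\ell p^{j-1}-1$, which is the exact range (Example \ref{ex:cusp}).

Our main result computes group cohomology with no bound on the degree. Let $\Omega^n$ be the complex $S^n\to S^{n-1}\otimes\Lambda^1\to\cdots\to\Lambda^n$ in degrees $0,\dots,n$, whose differential is $q-1$ times the quantum de Rham differential. Set
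\begin{equation}\label{eq:K}
K_d=\bigoplus \Lambda^{d_0}\otimes\Omega^{d_1}[-d_1]\otimes\Omega^{d_2}[-3d_2]\otimes\Omega^{d_3}[-5d_3]\otimes\cdots ,
\end{equation}
where the sum is over all $d_0+d_1+d_2+\cdots=d$ with $\ell\mid d_h$ for $h\ge1$.

\begin{theorem}\label{thm:main}
For all $M\in\cP^d$ and all $t\ge0$ there are isomorphisms, natural in $M$,
\[
\Ext^t_G(M,\kk)\simeq\Ext^t_\cP(M,K_d),\qquad H^t(G_d,M)\simeq \Ext^t_\cP(K_d^*,M),
\]
where $K_d^*$ is the dual complex. The comparison map is the inclusion of the summand $d_0=d$. In particular, it is split injective in every degree.
\end{theorem}

Thus $H^*(G_d,M)$ is determined by the $q$-Schur algebra, which depends only on $q$ modulo $p$. The theorem extends to flag modules in place of $\kk$ (Theorem \ref{thm:flag}). One would like to have it for all pairs, but both the injectivity and the existence of such a formula fail in general.

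\begin{proposition}\label{prop:counter}
Suppose that $p$ is odd and $d=\ell=p-1$, and let $D=D_1$. Then $B=0$ for the pair $(D,D)$, and $\Ext^1_\cP(D,D)=0\neq\Ext^2_\cP(D,D)$. Moreover:
\begin{enumerate}
\item if $p^2\nmid q^\ell-1$, then $\Ext^1_G(D,D)=\Ext^2_G(D,D)=0$;
\item if $p^2\mid q^\ell-1$, then $\Ext^1_G(D,D)\ne0$.
\end{enumerate}
\end{proposition}

So neither degree in Theorem \ref{thm:range} can be raised for all pairs. Both cases occur with the same $q$-Schur algebra, for instance for $p=3$ and $q=2,8$. Hence that algebra does not determine $\Ext_G^{B+1}$. We do not know whether \eqref{eq:comp} is injective for all pairs when $q$ is not a primitive root modulo $p^2$.

As an application, we complete the computation of \cite[Section 4]{D26} for the divided flag module $\Gamma^d$, that is, the Steinberg module.

\begin{proposition}\label{prop:St}
If $\ell>1$, then
\[
\sum_{d,t\ge0}\dim H^t(G_d,\Gamma^d)\,z^dT^t=(1+z)\prod_{h\ge0}\prod_{j\ge1}\frac{1+z^{n_j}T^{(2h+1)n_j-1}}{1-z^{n_j}T^{(2h+1)n_j-2}} .
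\]
\end{proposition}

The integers $p_j$ and $i_j$ refine the invariants of \cite{D26}, which adapt those of Touz\'e \cite{T}. The quantum de Rham complex was used for Ext-computations in $\cP$ in \cite{D25}. Our input on group cohomology is Quillen's calculation with trivial coefficients \cite{Q}. The complex of Section \ref{sub:J} realizes the kernel of the restriction map that Nagpal, Sam and Snowden \cite{NSS} study as a $q$-derivation. For descriptions of the unipotent derived category by dg algebras or categorical traces, see \cite{Be,Et}.

The rest of the paper has four parts. Section \ref{sec:morita} recalls the Morita equivalence and establishes the properties of flag modules and of $\Omega^n$ that we need. Section \ref{sec:low} proves Theorem \ref{thm:range} and Proposition \ref{prop:counter}. Section \ref{sec:all}, which is independent of it, proves Theorem \ref{thm:main} by extending the top Chern class to the de Rham complex. Section \ref{sec:ex} contains the examples.

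\section{The Morita equivalence}\label{sec:morita}

This section fixes notation. We work on the group side of the equivalence throughout, and omit the index $q$ from $\Lambda_q$, $S_q$, $\Gamma_q$ and $I_q$.

\subsection{The cuspidal algebra and Harish-Chandra induction}

Compositions may have zero parts. For a composition $\nu$, put $G_\nu=\prod_sG_{\nu_s}$ and let $\mathcal F_\nu$ be the set of flags of type $\nu$. The algebra $C_n$ is the image of $\kk G_n$ in $\mathrm{End}_\kk(\kk[\mathcal F_{(1^n)}])$. For complexes, $\Ext$ denotes morphisms in the derived category.

For a $\kk G_a$-module $M$ and a $\kk G_b$-module $N$, we write $M\otimes N$ for the Harish-Chandra induction of the outer product $M\boxtimes N$. On $\cP$ this is the tensor product of functors. We write $r_m$ for Harish-Chandra restriction from $G_n$ to $G_{n-m}\times G_m$. A module is cuspidal if $r_m$ kills it for all $0<m<n$.

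The following facts hold for every $p\nmid q$. See \cite[Chapters 1, 3 and 4]{BDK}, \cite{Do} and \cite{HL}, and also \cite{D26} for the language of functors.

\begin{enumerate}
\item[(F1)] The category $\cP^n$ has finite global dimension and its simple objects are absolutely simple. It contains all simple modules of the blocks of $\kk G_n$ that it meets. It is stable under the duality $M\mapsto M^*$ induced by transposition.
\item[(F2)] Harish-Chandra induction and restriction are exact and biadjoint, and satisfy the Mackey formula. Up to isomorphism they do not depend on the parabolic subgroup, so $M\otimes N\simeq N\otimes M$. They preserve modules over cuspidal algebras, so the adjunctions commute with the comparison maps.
\item[(F3)] The exterior power $\Lambda^n$ is the trivial module, and $\Lambda^\nu=\bigotimes_s\Lambda^{\nu_s}=\kk[\mathcal F_\nu]$. We put $I=\Lambda^1$. The divided power $\Gamma^n\subset I^{\otimes n}$ is the Steinberg module, and $S^n=(\Gamma^n)^*$. For $X=\Lambda,S,\Gamma$ we have $\mathrm{End}(X^n)=\kk$ and $r_mX^n\simeq X^{n-m}\boxtimes X^m$. The $S^\nu$ are injective in $\cP$ and cogenerate it. Moreover $\Ext^{>0}_\cP(\Lambda^\nu,\Lambda^\lambda)=0$, and $\Hom(\Lambda^n,S^n)=0$ for $n\ge2$.
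\item[(F4)] The cuspidal simple objects are $I$ and the $D_j$, with $D_1=I$ if $\ell=1$. The module $D_j$ is the socle of $S^{n_j}$.
\item[(F5)] (Solomon--Tits.) The module $S^b$ has a resolution whose term in homological degree $b-w$ is the sum of the $\Lambda^\gamma$ over the compositions $\gamma$ of $b$ into $w$ positive parts.
\end{enumerate}

By (F1), (F3) and (F5), the $\Lambda^\nu$ generate $D^b(\cP^n)$ as a thick subcategory.

\subsection{Flag modules}

Let $\delta:\Lambda^{a+b}\to\Lambda^a\otimes\Lambda^b$ be the inclusion of constant functions and $\pi:\Lambda^a\otimes\Lambda^b\to\Lambda^{a+b}$ the augmentation. Let $\mu:I\otimes S^{b-1}\to S^b$ and $\Delta:S^b\to S^{b-1}\otimes I$ be the product and the coproduct. By adjunction and (F3), each of these four maps spans the corresponding Hom-space. Recall that $\Ext^*_G(\Lambda^\nu,\kk)=H^*(G_\nu)$, where cohomology has coefficients in $\kk$ unless stated otherwise.

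\begin{lemma}\label{lem:mackey}
For bounded below complexes $M$ and $N$ there is a natural and associative isomorphism
\[
\Ext^*_G(\Lambda^\nu,M\otimes N)\simeq\bigoplus_{\nu'+\nu''=\nu}\Ext^*_G(\Lambda^{\nu'},M)\otimes\Ext^*_G(\Lambda^{\nu''},N),
\]
and likewise for $\Ext_\cP$. It is compatible with the comparison maps, and with the surjections between flag modules that forget subspaces. Furthermore:
\begin{enumerate}
\item The map $\delta$ induces the restrictions $H^*(G_\nu)\to H^*(G_{\nu'}\times G_{\nu''})$.
\item On the summand $(\nu',\nu'')$, the map $\pi$ induces a power of $q$ times the transfer from a parabolic subgroup of $G_\nu$ with Levi factor $G_{\nu'}\times G_{\nu''}$. If $\nu'$ and $\nu''$ have disjoint supports, this is a non-zero multiple of the canonical isomorphism.
\item For $\nu=(1^b)$, the map $\Hom(\Lambda^\nu,\mu)$ is non-zero on each of the $b$ summands, and $\Hom(\Lambda^\nu,\Delta)$ has a non-zero component in each of the $b$ summands.
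\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of the stabilizer of $\mathbb F_q^a\subset\mathbb F_q^{a+b}$. The $U$-orbit of a flag is determined by the flags it induces on the subspace and on the quotient. So the $U$-coinvariants of $\Lambda^\nu$ are $\bigoplus\Lambda^{\nu'}\boxtimes\Lambda^{\nu''}$. Adjunction and the K\"unneth formula give the isomorphism and its compatibilities.

For trivial $M$ and $N$, this is the decomposition by orbits of the equivariant cohomology of $\mathcal F_\nu\times\mathcal F_{(a,b)}$. The maps $\delta$ and $\pi$ induce pull-back and transfer along the projection to $\mathcal F_\nu$. The stabilizer of a point in the orbit $(\nu',\nu'')$ has $q$-power index in the preimage of the stated parabolic subgroup. This proves 1 and 2.

For 3, the Hecke algebra acts on $\Hom(I^{\otimes b},S^b)$ by the sign character. Applied to $I\otimes S^{b-1}$ or $S^{b-1}\otimes I$, the functor $\Hom(I^{\otimes b},-)$ gives the module induced from the sign character of a parabolic subalgebra. The summands are the lines $\kk\,vT_w$, where $v$ is the generator and $w$ is a distinguished coset representative. Both induced maps are non-zero, since the sources of $\mu$ and $\Delta$ are quotients of $I^{\otimes b}$. Hence $\mu(vT_w)=\pm\mu(v)\ne0$, and the image under $\Delta$ is spanned by the sign eigenvector $\sum_w(-q)^{-\mathrm{length}(w)}vT_w$.
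\end{proof}

\subsection{The quantum de Rham complex}

\begin{definition}
The complex $\Omega^n$ has the term $S^b\otimes\Lambda^a$ in degree $a$, for $a+b=n$, and the differential $\partial=(q-1)(1\otimes\pi)(\Delta\otimes1)$.
\end{definition}

We have $\partial^2=0$ because $\Delta$ is coassociative and the composite $S^2\to I\otimes I\to\Lambda^2$ vanishes. If $\ell=1$, then $\partial=0$.

\begin{lemma}\label{lem:derham}
\begin{enumerate}
\item We have $r_m\Omega^n\simeq\Omega^{n-m}\boxtimes\Omega^m$.
\item The groups $\Ext^*_\cP(\Lambda^\nu,\Omega^n)$ vanish unless $\ell$ divides every part of $\nu$. If it does, they are equal to $\Hom(\Lambda^\nu,\Omega^n)$ and have Poincar\'e series $\prod_{\nu_s>0}(T^{\nu_s-1}+T^{\nu_s})$.
\item If $\ell\nmid n$, then $\Omega^n$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sides of 1 have the same terms, by the Mackey formula and (F3). This suffices if $\ell=1$, so let $\ell>1$. The restriction of $\Delta$ has two components, which lie in the one-dimensional Hom-spaces spanned by $\Delta\boxtimes1$ and $1\boxtimes\Delta$. They are non-zero, as one sees by restricting to the torus and using Lemma \ref{lem:mackey}. The same holds for $\pi$, and the same test shows that every differential of $\Omega$ is non-zero. Thus the terms of $r_m\Omega^n$ form a rectangular grid whose arrows are non-zero multiples of $\partial\boxtimes1$ and $1\boxtimes\partial$. Every square anticommutes, so rescaling the terms gives the tensor product complex.

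By Lemma \ref{lem:mackey} and (F3), $\Ext^{>0}_\cP(\Lambda^\nu,S^b\otimes\Lambda^a)=0$. So the complex $\Hom(\Lambda^\nu,\Omega^n)$ computes the groups in 2, and by 1 it is $\bigotimes_s\Hom(\Lambda^{\nu_s},\Omega^{\nu_s})$. For $m>0$, the complex $\Hom(\Lambda^m,\Omega^m)$ is $\kk\to\kk$ in degrees $m-1$ and $m$. Its differential is $(q-1)\pi\delta=q^m-1$. This proves 2. Statement 3 follows because the $\Lambda^\nu$ generate $D^b(\cP^n)$.
\end{proof}

\section{Ext-groups in low degree}\label{sec:low}

In this section we prove Theorem \ref{thm:range} by removing from $M$ and $N$ the parts that are induced from Levi subgroups, one Levi subgroup at a time.

\subsection{The integers $p_j$ and $i_j$}

\begin{definition}
For a bounded above complex $M$ in $\cP^d$, let $p_j(M)$ be the least $t$ such that $\Ext^t_\cP(M,X\otimes D_j)\ne0$ for some $X\in\cP^{d-n_j}$, or $\infty$ if there is none. For a bounded below complex $N$, define $i_j(N)$ in the same way using $\Ext^t_\cP(X\otimes D_j,N)$.
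\end{definition}

Let $E_m$ denote $r_m$ followed by induction back to $G_d$. It is exact and self-adjoint, and it is both a comonad and a monad.

\begin{lemma}\label{lem:pj}
\begin{enumerate}
\item If $\ell>1$, then $p_j(M)\ge p(M)$ and $i_j(N)\ge i(N)$ for all modules $M,N$.
\item The functors $E_m:\cP^d\to\cP^d$ and $r_1:\cP^d\to\cP^{d-1}$ do not decrease $p_j$ or $i_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all parts of $\nu$ are less than $\ell$. Then $r_{n_j}\Gamma^\nu$ is a sum of modules $\Gamma^{\nu'}\boxtimes\Gamma^{\nu''}$ in which $\nu''$ has at least two non-zero parts. Since $D_j$ is cuspidal, $\Hom(\Gamma^\nu,X\otimes D_j)=0$. This and its dual give 1.

By (F2) and cuspidality, $E_m(X\otimes D_j)\simeq(E_mX\oplus E_{m-n_j}X)\otimes D_j$, where undefined terms are omitted. Also $X\otimes D_j\otimes I\simeq(X\otimes I)\otimes D_j$. Statement 2 follows by adjunction.
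\end{proof}

\subsection{The range of the comparison}

Let $c(M,N)$ be the cone of $\mathrm{RHom}_\cP(M,N)\to\mathrm{RHom}_G(M,N)$. We use the same notation for Levi subgroups. For modules, the comparison map is bijective on $\Hom$ and injective on $\Ext^1$. Hence, by d\'evissage,
\begin{equation}\label{eq:conn}
H^tc(M,N)=0\ \text{ for } t\le a+b,\quad\text{if } M\in D^{\le-a}\text{ and }N\in D^{\ge b}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Fix $a_j,b_j\in\mathbb N\cup\{\infty\}$ and put $B=\min_j(a_j+b_j)$. Call a pair of complexes $(M,N)$ \emph{allowed} if $M$ is bounded above, $N$ is bounded below, and $p_j(M)\ge a_j$, $i_j(N)\ge b_j$ for all $j$. We show by induction on $d$ that $H^tc(M,N)=0$ for all allowed pairs and all $t\le B$. This implies the theorem. The case $d=0$ is trivial.

Say that a complex has \emph{depth} $m$ if $r_i$ makes it acyclic for all $1\le i<m$. In that case the same is true of both factors of its image under $r_m$, by (F2). So $E_m$ preserves depth $m$, by the Mackey formula.

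We first claim that if $(M,N)$ is allowed and both complexes have depth $m$, then
\begin{equation}\label{eq:claim}
H^tc(E_mM,N)=H^tc(r_mM,r_mN)=0\quad\text{for }t\le B.
\end{equation}
The first equality is adjunction. If $m=1$ and $\ell>1$, then $G_1$ has order prime to $p$, so the second follows from Lemma \ref{lem:pj} and the induction hypothesis. Otherwise, every composition factor of the cohomology of $r_mM$ or $r_mN$ has the form $X\boxtimes D$ with $D$ cuspidal. By (F4), either both complexes are acyclic, or $m=n_j$ and $D=D_j$. If the highest non-zero cohomology of $r_mM$ is in degree $-s$, a simple quotient of it gives $\Ext^s_\cP(M,X\otimes D_j)\neq0$. Hence $r_mM\in D^{\le-a_j}$, and dually $r_mN\in D^{\ge b_j}$. Now \eqref{eq:conn} proves the claim.

Next we construct allowed pairs $(M_m,N_m)$ of depth $m$, starting from $(M_1,N_1)=(M,N)$. Let $M_{m+1}$ be the cone of the bar resolution
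\[
M_m'=\mathrm{Tot}(\cdots\to E_m^2M_m\to E_mM_m)\longrightarrow M_m .
\]
Dually, let $N_{m+1}$ be the fibre of $N_m\to N'_m=\mathrm{Tot}(E_mN_m\to E_m^2N_m\to\cdots)$. The new pair is allowed by Lemma \ref{lem:pj}. It has depth $m+1$, because the augmented bar and cobar complexes become contractible after applying $r_m$.

Since $r_mM_{m+1}$ is acyclic, adjunction gives $c(M_{m+1},N'_m)=0$. So there is an exact triangle
\[
c(M_{m+1},N_{m+1})\to c(M_m,N_m)\to c(M'_m,N_m).
\]
The complex $M'_m$ is filtered by the $E_m(E_m^sM_m)[s]$ for $s\ge0$. By \eqref{eq:claim}, the third term has no cohomology in degrees $\le B$. The filtration converges because $M_m$ is bounded above and $N_m$ is bounded below. Finally, $M_{d+1}$ is acyclic because $r_d$ is the identity. Descending induction on $m$ finishes the proof.
\end{proof}

\subsection{Limits of the comparison}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
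Clearly $p_1(D)=i_1(D)=0$. Let $p^a$ be the exact power of $p$ dividing $q^\ell-1$. By \cite{FS}, the Brauer tree of the principal block of $G_\ell$ is a line with $\ell$ edges. It starts at the trivial character, and ends with the Steinberg character followed by a cuspidal vertex of multiplicity $(p^a-1)/(p-1)$. The last edge is $D$. Let $L$ be the one before it.

The modules $\Gamma^\ell$ and $S^\ell$ therefore have composition factors $D$ and $L$. They are the projective cover and the injective hull of $D$ in $\cP$. Hence $\Ext^1_\cP(D,D)=0$ and $\Ext^2_\cP(D,D)\simeq\Ext^1_\cP(L,D)\ne0$.

If $a>1$, the multiplicity exceeds $1$, so $D$ has a self-extension over $\kk G_\ell$. If $a=1$, the projective cover of $D$ over $\kk G_\ell$ is uniserial with factors $D,L,D$. The first syzygy of $D$ then has top $L$. The second syzygy is the kernel of the map to it from the projective cover of $L$, and does not contain $D$ as a composition factor. So $\Ext^1_G(D,D)=\Ext^2_G(D,D)=0$.
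\end{proof}

\section{Cohomology in all degrees}\label{sec:all}

Our aim is a morphism $K_d\to\kk$ in the derived category of $\kk G_d$ which induces the isomorphism of Theorem \ref{thm:main}. The main step is to construct morphisms $\Omega^n[-n]\to\kk$. The obstructions to doing so directly lie in non-zero groups. We therefore first replace $\kk$ by a complex $J_n$ for which almost all of these groups vanish.

\subsection{Quillen's theorem and the complex $J_n$}\label{sub:J}

\begin{theorem}[{\cite[Theorem 3]{Q}}]\label{thm:Q}
With the product given by block sum,
\[
\bigoplus_{n\ge0}H_*(G_n)\simeq\kk[\sigma,\xi_1,\xi_2,\dots]\otimes\Lambda[\eta_1,\eta_2,\dots],
\]
where $\sigma\in H_0(G_1)$, $\xi_h\in H_{2h\ell}(G_\ell)$ and $\eta_h\in H_{2h\ell-1}(G_\ell)$.
\end{theorem}

We record some consequences. For $n\ge1$, the restriction $H^*(G_n)\to H^*(G_{n-1})$ is dual to multiplication by $\sigma$, so it is surjective. Its kernel $\Hb(n)$ is dual to the span of the monomials without $\sigma$. Thus $\Hb(n)=0$ unless $\ell\mid n$, and $\Hb(n)$ vanishes in degrees below $2n-1$.

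For $n=r\ell$, let $c_n\in\Hb^{2n}(n)$ be the coordinate of $\xi_1^r$ in the monomial basis. This class plays the role of the top Chern class. It restricts to $c_a\otimes c_b$ on $G_a\times G_b$ when $\ell$ divides $a$ and $b$. The group $G_\ell$ has cyclic Sylow $p$-subgroups. Its cohomology is free over $\kk[c]$, where $c=c_\ell$, on $1$ and a class $e$ of degree $2\ell-1$. The class $c$ is invertible in Tate cohomology.

Let $W_i$ be the injective hull of $S^i$ as a $\kk G_i$-module, with $W_0=\kk$. Since $S^i$ is injective in $\cP$, it is the largest submodule of $W_i$ that lies in $\cP$. So for $X\in\cP^i$,
\begin{equation}\label{eq:W}
\Ext_G^*(X,W_i)=\Hom(X,S^i).
\end{equation}
Extend $\mu$ to a map $\tilde\mu:I\otimes W_i\to W_{i+1}$.

\begin{definition}
Let $J_n$ be the sequence
\[
\Lambda^n\to\Lambda^{n-1}\otimes W_1\to\Lambda^{n-2}\otimes W_2\to\cdots\to W_n
\]
in degrees $0,\dots,n$, with maps $(1\otimes\tilde\mu)(\delta\otimes1)$. Let $\varepsilon:J_n\to\kk$ be the projection onto the first term.
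\end{definition}

\begin{lemma}\label{lem:J}
The sequence $J_n$ is a complex. For every composition $\nu$ of $n$, the map $\varepsilon$ induces an isomorphism
\[
\Ext^*_G(\Lambda^\nu,J_n)\simeq\bigotimes_{\nu_s>0}\Hb(\nu_s)\subset H^*(G_\nu).
\]
In particular, if $\nu$ has $w$ non-zero parts and $\Ext^t_G(\Lambda^\nu,J_n)\ne0$, then $\ell$ divides all parts of $\nu$ and $t\ge2n-w$.
\end{lemma}

\begin{proof}
By coassociativity of $\delta$, the composite of two consecutive maps factors through $1\otimes f$ for some $f:\Lambda^2\otimes W_i\to W_{i+2}$. Each composition factor $L$ of $W_i$ lies in $\cP$ by (F1), and
\[
\Hom(\Lambda^2\otimes L,W_{i+2})=\Hom(\Lambda^2,S^2)\otimes\Hom(L,S^i)=0.
\]
Hence $f=0$.

Filter $J_n$ by its terms. By \eqref{eq:W} and (F3), $\Ext_G^*(\Lambda^{\nu''},W_i)$ is $\kk$ in degree $0$ if all parts of $\nu''$ are at most $1$, and is zero otherwise. By Lemma \ref{lem:mackey}, the first page of the spectral sequence is therefore
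\[
E_1^{i,*}=\bigoplus_{|A|=i}H^*(G_{\nu-1_A}),
\]
where $A$ runs over subsets of the support of $\nu$, and $1_A$ is the indicator function of $A$. By parts 1 and 3 of that lemma, the only components of $d_1$ go from $A$ to $A\cup\{s\}$ with $s\notin A$. Each is a non-zero multiple of the restriction $H^*(G_{\nu_s})\to H^*(G_{\nu_s-1})$ in the factor $s$.

So $E_1$ is the total complex of a cube whose arrows are all surjective. Taking kernels in one direction after another, we find that $E_2$ is concentrated at $A=\emptyset$, where it equals $\bigotimes\Hb(\nu_s)$.
\end{proof}

\subsection{Extending the top Chern class}

We begin in rank $\ell$. Suppose that $\ell>1$, and let $Z$ be the complex $\pi:I\otimes\Lambda^{\ell-1}\to\Lambda^\ell$ in degrees $2\ell-1$ and $2\ell$. Up to a scalar in the differential, it is a subcomplex of $\Omega^\ell[-\ell]$. Let $x:\kk[-2\ell]\to Z$ be the inclusion of the last term. Let $\theta:\kk[1-2\ell]\to Z$ be given by $\delta$; it is a chain map because $\pi\delta=1+q+\dots+q^{\ell-1}=0$. The classes $x$ and $\theta$ form a basis of $\Ext^*_\cP(\Lambda^\ell,\Omega^\ell[-\ell])$.

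\begin{lemma}\label{lem:rankl}
Precomposition with $x$ is injective on $\Ext^*_G(Z,\kk)$. There is a unique $\hat c:Z\to\kk$ with $\hat cx=c$, and $\hat c\theta$ is a non-zero multiple of $e$.
\end{lemma}

\begin{proof}
The module $Q=I\otimes\Lambda^{\ell-1}$ is projective, since the stabilizer of a line has order prime to $p$. Also $\Hom(Q,\kk)$ is spanned by $\pi$. By the long exact sequence, precomposition with $x$ identifies $\Ext^*_G(Z,\kk)$ with $H^{>0}(G_\ell)$.

The complex $Z$ is quasi-isomorphic to $R[1-2\ell]$, where $R=\ker\pi$. Since $Q$ is projective and $c$ is invertible in Tate cohomology, $\hat c$ is an isomorphism in the stable category. It thus suffices to show that $\delta:\kk\to R$ does not factor through an injective module. If it did, $R$ would contain the injective hull of $\kk$. That module would be a direct summand of $Q$ with quotient $\kk$, on which $\pi$ vanishes. This contradicts $\Hom(Q,\kk)=\kk\pi$.
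\end{proof}

We now allow $\ell=1$ again.

\begin{proposition}\label{prop:u}
Let $n=r\ell>0$. There is a morphism $u_n:\Omega^n[-n]\to\kk$ in $D^b(\kk G_n)$ which maps $\Ext^*_\cP(\Lambda^{(\ell^r)},\Omega^n[-n])$ isomorphically onto the subspace $\langle e,c\rangle^{\otimes r}$ of $H^*(G_\ell)^{\otimes r}$.
\end{proposition}

\begin{proof}
We first suppose that $\ell>1$.

\emph{Step 1: the obstruction groups.} In $\Omega^n[-n]$ the term $S^b\otimes\Lambda^a$ has degree $b+2a$. Let $Y_b$ be the subcomplex formed by this term and those after it, so that $Y_0=\kk[-2n]$. By Lemma \ref{lem:J}, the class $c_n$ lifts to a morphism $Y_0\to J_n$. We extend it to $Y_1,Y_2,\dots,Y_n$ in turn. The obstruction to passing from $Y_{b-1}$ to $Y_b$ lies in
\[
O_b=\Ext_G^{b+2a+1}(S^b\otimes\Lambda^a,J_n).
\]
Suppose that $O_b\ne0$. By (F5), there is a composition $\gamma$ of $b$ into $w$ positive parts such that $\Ext_G^{w+2a+1}(\Lambda^\gamma\otimes\Lambda^a,J_n)\neq0$. Put $\epsilon=1$ if $a>0$ and $\epsilon=0$ otherwise. By Lemma \ref{lem:J}, $\ell$ divides $a$ and all parts of $\gamma$, and
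\[
w+2a+1\ge 2a+2b-w-\epsilon,\qquad\text{that is,}\qquad 2(b-w)\le1+\epsilon .
\]
Since $1\le w\le b/\ell$, this forces $\ell=b=2$ and $a>0$.

\emph{Step 2: the remaining obstruction.} Let $\ell=b=2$ and $a=n-2>0$. Let $f:Y_1\to J_n$ be the extension already constructed and $o\in O_2$ its obstruction. Consider the exact sequence $0\to\Lambda^2\to I\otimes I\to S^2\to0$. By Lemma \ref{lem:J}, its connecting map identifies $O_2$ with the part of degree $2a+2$ of $\Hb(2)\otimes\Hb(a)$, which lies in $H^3(G_2)\otimes H^{2a-1}(G_a)$. Since $I\otimes I$ is projective, the connecting map $H^3(G_2)\to\Ext^4_G(S^2,\kk)$ is bijective. Therefore $\varepsilon$ embeds $O_2$ in
\[
\Ext^4_G(S^2,\kk)\otimes H^{2a-1}(G_a)\subset\Ext^*_G(S^2\otimes\Lambda^a,\kk).
\]

On the other hand, $1\otimes\pi$ is a chain map $\Omega^2[-2]\otimes\Lambda^a[-2a]\to Y_2$ which is the identity on $S^2\otimes\Lambda^a$. So $\varepsilon o$ is the obstruction to extending the composite
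\[
g=\varepsilon f(1\otimes\pi):Z\otimes\Lambda^a[-2a]\to\kk .
\]
By adjunction, $g$ is an element of $\Ext^*_G(Z,\kk)\otimes H^*(G_a)$. Its restriction to the last term is the restriction $c\otimes c_a$ of $c_n$. Lemma \ref{lem:rankl} then gives $g=\hat c\otimes c_a$. Hence $\varepsilon o$ lies in $\Ext^*_G(S^2,\kk)\otimes c_a$. As $c_a$ has degree $2a$ and not $2a-1$, we conclude that $\varepsilon o=0$, and so $o=0$.

We obtain a morphism $Y_n\to J_n$. Its composite with $\varepsilon$ is a morphism $u_n$ extending $c_n$.

\emph{Step 3: the image.} By Lemma \ref{lem:derham}, Harish-Chandra restriction of $u_n$ to $G_\ell^r$ gives a morphism $(\Omega^\ell[-\ell])^{\boxtimes r}\to\kk$. By adjunction, the map in the statement is composition with this morphism. Its source has as a basis the $r$-fold products of $x$ and $\theta$, and these all factor through $Z^{\boxtimes r}$. On the last term of $Z^{\boxtimes r}$ the morphism is a non-zero multiple of $c^{\otimes r}$. By Lemma \ref{lem:rankl} and the K\"unneth formula, on $Z^{\boxtimes r}$ it is the same multiple of $\hat c^{\otimes r}$. So it sends the products of $x$ and $\theta$ to non-zero multiples of the corresponding products of $c$ and $e$.

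\emph{The case $\ell=1$.} Here $\Omega^n[-n]=\bigoplus_{a+b=n} (S^b\otimes\Lambda^a)[-b-2a]$. By Lemma \ref{lem:J}, $e^{\otimes b}$ defines a class in $\Ext^b_G(I^{\otimes b},J_b)$. The obstructions to extending it over the resolution (F5) lie in the groups $\Ext_G^{w+1}(\Lambda^\gamma,J_b)$, where $\gamma$ has $w\le b-1$ positive parts. These vanish because $w+1<2b-w$. So there is a class $v_b\in\Ext^b_G(S^b,\kk)$ which pulls back to $e^{\otimes b}$ on $I^{\otimes b}$. Define $u_n$ to be $\pi(v_b\otimes c_a)$ on the summand $S^b\otimes\Lambda^a$.

By Lemma \ref{lem:mackey}, $\Hom(I^{\otimes n},S^b\otimes\Lambda^a)$ is a sum of lines indexed by the subsets $A\subset\{1,\dots,n\}$ of size $b$. By part 2 of that lemma, $u_n$ maps the line $A$ onto the line spanned by the monomial with $e$ in the positions of $A$ and $c$ elsewhere.
\end{proof}

\subsection{The main theorem}

Let $u_0$ be the identity. For $h\ge1$ we have the morphism $c_n^{h-1}u_n:\Omega^n[-(2h-1)n]\to\kk$. Define $\Phi_d:K_d\to\kk$ on each summand of \eqref{eq:K} to be
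\[
1\otimes u_{d_1}\otimes c_{d_2}u_{d_2}\otimes c_{d_3}^2u_{d_3}\otimes\cdots
\]
followed by the augmentation $\Lambda^{d_0}\otimes\Lambda^{d_1}\otimes\cdots\to\Lambda^d$. Only finitely many summands of $K_d$ are non-zero in degrees below any given bound. For a composition $\lambda$, put $K_\lambda=\bigotimes_sK_{\lambda_s}$ and $\Phi_\lambda=\bigotimes_s\Phi_{\lambda_s}$.

\begin{theorem}\label{thm:flag}
For every composition $\lambda$ of $d$ and every $M\in\cP^d$, the composite
\[
\Ext^*_\cP(M,K_\lambda)\to\Ext^*_G(M,K_\lambda)\xrightarrow{\ \Phi_\lambda\ }\Ext^*_G(M,\Lambda^\lambda)
\]
is an isomorphism. Consequently, \eqref{eq:comp} is split injective in all degrees whenever $M$ or $N$ is a direct summand of a flag module.
\end{theorem}

Theorem \ref{thm:main} is the case $\lambda=(d)$, together with its dual.

\begin{proof}
The complex $K_\lambda$ has $\Lambda^\lambda$ as a direct summand, and $\Phi_\lambda$ is the identity on it. So the last assertion follows from the first and duality.

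The composite is a natural transformation of cohomological functors on $D^b(\cP^d)$. It is therefore enough to treat $M=\Lambda^\nu$. By Lemma \ref{lem:mackey}, we may also assume that $\lambda=(d)$. We must then show that
\[
\phi_\nu:\Ext^*_\cP(\Lambda^\nu,K_d)\to H^*(G_\nu)
\]
is bijective. Call a decomposition $\nu=\nu^0+\nu^1+\nu^2+\cdots$ \emph{admissible} if $\ell$ divides all parts of $\nu^h$ for every $h\geq1$. Write $d_h$ for the sum of the parts of $\nu^h$. By Lemmas \ref{lem:mackey} and \ref{lem:derham}, the source of $\phi_\nu$ is the direct sum, over admissible decompositions, of
\begin{equation}\label{eq:summand}
\Hom(\Lambda^{\nu^0},\Lambda^{d_0})\otimes\bigotimes_{h\ge1}\Hom(\Lambda^{\nu^h},\Omega^{d_h})[-(2h-1)d_h].
\end{equation}

\emph{The dimensions agree.} The Poincar\'e series of both sides are products over the parts of $\nu$, so we may take $\nu=(d)$. In \eqref{eq:summand}, each $h\ge1$ with $d_h>0$ contributes two basis vectors, of degrees $2hd_h$ and $2hd_h-1$. Match them with $\xi_h^{d_h/\ell}$ and $\eta_h\xi_h^{d_h/\ell-1}$, and match the first factor with $\sigma^{d_0}$. This is a degree-preserving bijection with the monomial basis of Theorem \ref{thm:Q}. It remains to prove that $\phi_\nu$ is injective.

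\emph{The case where all parts of $\nu$ are $\ell$ or $1$.} An admissible decomposition now puts each part equal to $\ell$ entirely into one $\nu^h$, and the other parts into $\nu^0$. So the $\nu^h$ have disjoint supports. Put
\[
V_0=\kk\cdot1,\qquad V_h=c^{h-1}\langle e,c\rangle\quad(h\ge1),\qquad\text{so that}\quad H^*(G_\ell)=\bigoplus_{h\ge0}V_h .
\]
Recall that $c_{r\ell}$ restricts to $c^{\otimes r}$. By Proposition \ref{prop:u} and part 2 of Lemma \ref{lem:mackey}, $\phi_\nu$ maps \eqref{eq:summand} isomorphically onto the subspace of $H^*(G_\nu)$ whose factor in position $s$ is $V_h$ when the part $\nu_s$ lies in $\nu^h$. The direct sum of these subspaces is $H^*(G_\nu)$, so $\phi_\nu$ is bijective.

\emph{The general case.} Write $\nu_s=r_s\ell+a_s$ with $0\le a_s<\ell$. Let $\tilde\nu$ be obtained by replacing each $\nu_s$ with $(\ell^{r_s},1^{a_s})$, and let $\rho:\Lambda^{\tilde\nu}\to\Lambda^\nu$ be the natural surjection. Then $\phi_{\tilde\nu}\rho^*=\rho^*\phi_\nu$. So it suffices to show that $\rho^*$ is injective on $\Ext^*_\cP(\Lambda^\nu,K_d)$.

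Every admissible decomposition $(\nu^h)$ arises by adding up the parts of some admissible decomposition $(\tilde\nu^h)$ of $\tilde\nu$. This is because $\sum_{h\ge1}\nu_s^h$ is a multiple of $\ell$ not exceeding $\nu_s$. By Lemma \ref{lem:mackey}, the component of $\rho^*$ in the summand $(\tilde\nu^h)$ vanishes on all summands other than $(\nu^h)$. On the summand $(\nu^h)$ it is the tensor product of the maps on Hom-spaces induced by the surjections $\Lambda^{\tilde\nu^h}\to\Lambda^{\nu^h}$, so it is injective. Hence $\rho^*$ is injective.
\end{proof}

\section{Examples: divided flag modules and cuspidal modules}\label{sec:ex}

Throughout this section $\ell>1$. Put $A_n=\Ext^*_\cP(S^n,\Lambda^n)$. These groups were computed in \cite[Section 4]{D26}, and we recall the result. By (F5), $A_n^t$ is the part of weight $n$ of $\mathrm{Tor}_{n-t}(\kk,\kk)$ over the $q$-divided power algebra in one variable. That algebra is a tensor product of truncated polynomial algebras: one of height $\ell$ on a generator of weight $1$, and one of height $p$ on a generator of each weight $n_j$. Hence
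\begin{equation}\label{eq:A}
\sum_{n,t}\dim A^t_n\,z^nT^t=(1+z)\,a(z,T),\qquad a(z,T)=\prod_{j\ge1}\frac{1+z^{n_j}T^{n_j-1}}{1-z^{n_j}T^{n_j-2}} .
\end{equation}
The series $a(z,T)$ collects the terms with $\ell\mid n$.

\begin{lemma}\label{lem:SOmega}
If $\ell\mid n$, then $\Ext^*_\cP(S^n,\Omega^n)\simeq A_n[-n]$.
\end{lemma}

\begin{proof}
We may assume that $n>0$. The coproducts $S^b\to I\otimes S^{b-1}$ define a chain map
\[
\Omega^n/\Lambda^n[-n]\to I\otimes\Omega^{n-1}.
\]
Apply $\Ext^*_\cP(S^n,-)$. On the term $S^b\otimes\Lambda^a$ we obtain the map $\Hom(S^b,S^b)\otimes A_a\to\Hom(S^b,I\otimes S^{b-1})\otimes A_a$, which is bijective. Since $\Omega^{n-1}$ is acyclic by Lemma \ref{lem:derham}, it follows that $\Ext^*_\cP(S^n,\Omega^n/\Lambda^n[-n])=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:St}]
By duality and Theorem \ref{thm:main}, $H^*(G_d,\Gamma^d)\simeq\Ext^*_\cP(S^d,K_d)$. By adjunction, (F3) and Lemma \ref{lem:SOmega}, this is
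\[
\bigoplus A_{d_0}\otimes A_{d_1}[-2d_1]\otimes A_{d_2}[-4d_2]\otimes\cdots,
\]
with the same index set as in \eqref{eq:K}. By \eqref{eq:A}, the generating series is $(1+z)\prod_{h\ge0}a(zT^{2h},T)$.
\end{proof}

The factors with $h\ge1$ account for all the classes that do not come from the $q$-Schur algebra.

\begin{example}\label{ex:cusp}
Let $n=n_j$. Then $H^t(G_n,D_j)$ is one-dimensional if $t\equiv n-1$ or $t\equiv n$ modulo $2n$, and is zero otherwise. The map \eqref{eq:comp} for the pair $(\kk,D_j)$ is bijective for $t\le B=n-1$ and is not surjective for $t=n$.
\end{example}

\begin{proof}
The module $D_j$ is self-dual. Being cuspidal, it has no Ext-groups with tensor products of modules of positive degree. By (F4), $\Ext^*_\cP(D_j,S^n)$ is $\kk$ in degree $0$. By (F5), $\Ext^*_\cP(D_j,\Lambda^n)$ is then $\kk$ in degree $n-1$. Hence $\Ext^*_\cP(D_j,\Omega^n)$ is $\kk$ in degrees $0$ and $2n-1$. The only summands of $K_n$ that contribute are $\Lambda^n$ and the $\Omega^n[-(2h-1)n]$, and Theorem \ref{thm:main} gives the stated cohomology.

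The same computation gives $p_j(\kk)=n-1$. We also have $i_j(D_j)=0$ and $i_{j'}(D_j)=\infty$ for $j'\ne j$. So $B=n-1$, while $\Ext^n_\cP(\kk,D_j)=0$ and $H^n(G_n,D_j)\neq 0$.
\end{proof}

\end{document}
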